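\documentclass[twoside,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\nor}[1]{\left\|#1\right\|}
\newcommand{\scal}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\hh}{\mathcal H}
\newcommand{\kk}{\mathcal K}
\newcommand{\cc}{\mathcal C}
\newcommand{\ff}{\mathcal F}
\newcommand{\dd}{\mathcal D}
\newcommand{\uu}{\mathcal U}
\newcommand{\al}{\mathcal A}
\newcommand{\lie}{\mathfrak g}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\N}{\mathbb N}
\newcommand{\Ex}{\mathbb E}
\newcommand{\eps}{\epsilon}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\evol}{\operatorname{evol}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\step}[1]{\medskip\noindent{\em Step }#1).}

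\begin{document}

\title{Systems of covariance for infinite-dimensional Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Imprimitivity theorem for systems of covariance is proved for every regular
Lie group, of any dimension, acting on a finite-dimensional homogeneous space.
The representation is only assumed to be strongly continuous. The theorem is
shown to fail for Polish groups acting on the circle, and for regular
Fr\'echet--Lie groups acting on the infinite-dimensional torus.
\end{abstract}

\maketitle

\section{Introduction}

This paper extends the Imprimitivity theorem for transitive {\em systems of
covariance} beyond locally compact groups. Let $G$ be a Lie group modelled on a
locally convex space and regular in the sense of Milnor, \cite{milnor}, and let
$X=G/H$ be a homogeneous space of finite dimension. We prove that every positive
operator valued (POV) measure on $X$, covariant under a strongly continuous
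unitary representation of $G$, is a compression of the system induced by a
continuous unitary representation of $H$. The minimal such representation is
unique. In particular, Mackey's theorem holds for Banach--Lie groups and for
groups of diffeomorphisms acting on finite-dimensional homogeneous spaces. There
is no differentiability assumption on the representation and no restriction on
the multiplicity.

For locally compact groups the projective case goes back to Mackey,
\cite{mackey}. Normalised POV measures were treated, among others, by Poulsen,
\cite{poulsen}, Cattaneo, \cite{cattaneo}, and Castrigiano and Henrichs,
\cite{ch}. Cassinelli and De Vito, \cite{cd}, developing the method of {\O}rsted,
\cite{orsted}, gave a direct proof which includes non-normalised measures. Their
Generalised Mackey theorem is the statement that we extend, and our proof
recovers it. The later extensions that we know, such as Renault's theorem for
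groupoids, \cite{renault}, still integrate against Haar measures. For
diffeomorphism groups, induction from a stabiliser is a standard way of
constructing representations, \cite{gms}, and Shimomura, \cite{sh1}, studied the
corresponding cocycles under pointwise continuity assumptions. We know of no
earlier theorem showing that every strongly continuous system arises in this way.

The difficulty is that, without a Haar measure, there is no G{\aa}rding domain.
Smooth vectors are known to be dense for direct limits of finite-dimensional
groups, \cite{dan}, and for special classes of representations, \cite{sh2},
\cite{zellner}. However, a continuous unitary representation of a Banach--Lie
group may have no non-zero $C^1$ vector, \cite{bn}, \cite{neeb}. We show that
something weaker is always true: averaging over only $\dim X$ parameters gives
vectors that are locally continuous {\em as functions on $X$}. The proof has two
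ingredients. The first is a non-commutative version of the argument behind the
theorem of Minlos, \cite{minlos}, with a Poisson random walk in place of a
Gaussian measure. The second is a chaining argument in the manner of Kolmogorov,
based on iterated differences in the group. Once these vectors are available,
the representation of $H$ is constructed as in \cite{orsted} and \cite{cd}.

One would like to have the theorem for all Polish groups, or at least for all
closed subgroups of regular Lie groups. We prove that both statements are false,
even when $X$ is a compact abelian group on which $G$ acts by translations.

Sec.~2 fixes the setting and defines the induced representation and the domain
that replaces the G{\aa}rding one. Sec.~3 proves that this domain is dense. Sec.~4
contains the Generalised Mackey theorem, its consequences for square-integrability
modulo a subgroup and for cocycles, and the counterexamples.

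A representation is always unitary and strongly continuous. Hilbert spaces and
Lie groups need not be separable.

\section{Notations}

We denote by $G$ a Hausdorff topological group with identity $e$, by $H$ a closed
subgroup and by $p:G\to X=G/H$ the quotient map, which is open. We put $o=p(e)$.
Except in Theorem~\ref{false}, we are in one of the following two cases.
\begin{itemize}
\item[(LC)] $G$ is locally compact and second countable.
\item[(L)] $G$ is a Lie group modelled on a Hausdorff locally convex space $\lie$,
$X$ is a second countable manifold of finite dimension $d$, the action is smooth
and the differential of $p$ at $e$ is surjective.
\end{itemize}
As in \cite{milnor}, a map is smooth if it is continuous and its iterated
directional derivatives exist and are jointly continuous.

In both cases we fix a Radon measure $\lambda$ on $X$, with full support, and a
continuous function $J:G\times X\to\,]0,+\infty[$ such that, for all Borel sets $Y$,
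$$\lambda(gY)=\int_YJ(g,x)\,d\lambda(x).$$
By continuity, $J(gg',x)=J(g,g'x)J(g',x)$ everywhere. In case (L), $\lambda$ is a
smooth positive density. In case (LC), it is the measure given by
\cite[Th.~2.56]{folland}: for a continuous function $\varrho>0$, left Haar measures
$\mu_G,\mu_H$ and all $f\in C_c(G)$,
$$\int_Gf\varrho\,d\mu_G=\int_X\int_Hf(gh)\,d\mu_H(h)\,d\lambda(p(g)).$$
Hence $\mu_G(S\cap p^{-1}Y)\le C_S\lambda(Y)$ for every compact $S\subset G$. A compact
subset of $X$ is the image of a compact subset of $G$. So, by a right translation,
given compact sets $S\subset G$ and $Z\subset X$ there is a constant $C$ such that
\begin{equation}\label{haar}
\mu_G\{g\in S\mid gy\in Y\}\le C\lambda(Y),\qquad y\in Z,\ Y\text{ Borel}.
\end{equation}

We need a substitute for Eq.~\eqref{haar} in case (L). Fix a chart
$\varphi:\uu\to\lie$ at $e$, with convex image and $\varphi(e)=0$. If $q$ is a seminorm
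on $\lie$ and $\xi\in\uu$, we write $q(\xi)$ for $q(\varphi(\xi))$. We use the maximum norm
$|\cdot|$ on $\R^d$, and $Q$ is the cube $|t|\le\frac12$.

Since the differential of $p$ is onto, there is a smooth map $s:\R^d\to G$, with
$s(0)=e$, such that $t\mapsto s(t)o$ is a local diffeomorphism at $0$. We use its
inverse as a system of coordinates on an open neighbourhood $\Omega$ of $o$. Choose
small compact neighbourhoods $O$ and $O'$ of $o$, with $O\subset\operatorname{int}O'$.
After rescaling $t$ and the coordinates by the same factor, the map $a=s$ satisfies,
for all $t\in Q$ and $y\in O'$,
\begin{equation}\label{trans}
a(t)^{-1}O\subset\operatorname{int}O',\qquad a(t)y\in\Omega,\qquad
\nor{\partial_t(a(t)y)-I}<\tfrac12 .
\end{equation}
A smooth map $a:\R^d\to G$ satisfying Eq.~\eqref{trans} will be called
{\em transversal}.

\begin{lemma}\label{slice}
Assume {\rm(L)}. There is a constant $C_0$ such that, for every transversal map $a$,
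every $y\in X$ and every Borel set $B\subset O$,
$$\Leb\{t\in Q\mid a(t)y\in B\}\le C_0\lambda(B).$$
Moreover, let $a_{g,z}(t)$ be smooth in $(g,z,t)\in G\times\R^k\times\R^d$, with
$a_{e,z}=s$ for all $z$. If $z$ ranges in a compact set, then $a_{g,z}$ is transversal
for all $g$ in a neighbourhood of $e$ independent of $z$.
\end{lemma}

\begin{proof}
If $y\notin O'$, the set is empty. If $y\in O'$, the map $t\mapsto a(t)y$ is injective on
the convex set $Q$ and its Jacobian is at least $2^{-d}$. So the measure of the set is at
most $2^d\Leb(B)$, and $\Leb$ is bounded by a multiple of $\lambda$ on $O$. The second
claim follows by compactness, since the conditions in Eq.~\eqref{trans} are open.
\end{proof}

\begin{lemma}\label{average}
In both cases there is a relatively compact open neighbourhood $O_0$ of $o$ with the
following property. For each neighbourhood $V$ of $e$ there are a probability measure
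$\rho$, carried by a compact metrisable subset of $V$, and a constant $C$ such that
$$\rho\{\xi\mid \xi x\in Y\}\le C\lambda(Y),\qquad x\in O_0,\ Y\text{ Borel}.$$
\end{lemma}

\begin{proof}
In case (LC), normalise $\mu_G$ on a compact neighbourhood of $e$ and use
Eq.~\eqref{haar}. In case (L), take $\overline{O_0}\subset\operatorname{int}O$, and take
$r\le1$ so small that $s(rQ)\subset V$ and $s(rQ)O_0\subset O$. By Lemma~\ref{slice}, the image
under $s$ of the uniform law on $rQ$ has the required property.
\end{proof}

\begin{definition}
Let $\pi$ be a representation of $G$ in $\hh$. A {\em system of covariance} for $\pi$ is a
strongly countably additive map $E$, from the Borel subsets of $X$ to the bounded
positive operators of $\hh$, such that
$$\pi(g)E(Y)\pi(g)^{-1}=E(gY).$$
Following \cite{cd}, it is a {\em localisation observable} if $E(X)$ is injective. A
localisation observable is {\em normalised} if $E(X)=I$, and {\em projective} if its
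values are projections.
\end{definition}

For $u\in\hh$, let $\mu_u(Y)=\scal{E(Y)u}{u}$, so that
$\mu_{\pi(g)u}(Y)=\mu_u(g^{-1}Y)$. For a compact set $Z\subset X$, put
$$|u|_Z=\inf\{C\ge0\mid\mu_u(B)\le C^2\lambda(B)\text{ for all Borel }B\subset Z\}
\in[0,+\infty].$$
Since $\mu_u(B)^{1/2}=\|E(B)^{1/2}u\|$, this is a lower semicontinuous seminorm, possibly
infinite. One has $|u|_{Z\cup Z'}=\max(|u|_Z,|u|_{Z'})$ and
\begin{equation}\label{move}
|\pi(g)u|_Z\le \max_{x\in Z}J(g^{-1},x)^{1/2}\,|u|_{g^{-1}Z}.
\end{equation}

\begin{definition}
A vector $u$ is {\em $E$-continuous on $Z$} if $|u|_Z<+\infty$ and
$$\lim_{g\to e}|\pi(g)u-u|_Z=0 .$$
The space $\dd_E$ of the vectors that are $E$-continuous on every compact set is the
{\em G{\aa}rding domain} of $E$.
\end{definition}

This notion is analogous to the $G$-continuous functions of Glasner, Tsirelson and
Weiss, \cite{gtw}. By Eq.~\eqref{move}, if $u$ is $E$-continuous on $Z$, then $\pi(g)u$ is
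$E$-continuous on $gZ$. In particular, $\dd_E$ is a $G$-invariant subspace.

We turn to the induced representation. Let $\sigma$ be a representation of $H$ in $\kk$.
Let $\cc^\sigma$ be the space of continuous functions $F:G\to\kk$ such that
$$F(gh)=\sigma(h)^{-1}F(g),\qquad
\nor{F}^2:=\int_X\nor{F(g)}^2d\lambda(p(g))<+\infty,$$
and let $\ff^\sigma$ be its completion. We define unitary operators $L^\sigma_g$ and a
projection valued measure $E^\sigma$ by
\begin{align*}
(L^\sigma_gF)(g')&=J(g^{-1},p(g'))^{1/2}F(g^{-1}g'),\\
\scal{E^\sigma(Y)F}{F}&=\int_Y\nor{F(g)}^2d\lambda(p(g)).
\end{align*}
Thus $E^\sigma$ is the spectral measure of the action of $C_0(X)$ by multiplication. In
case (LC) this is the usual induced system.

\begin{lemma}\label{induced}
The map $L^\sigma$ is a representation of $G$, and $E^\sigma$ is a projective localisation
observable for it. Moreover, $\cc^\sigma\subset\dd_{E^\sigma}$ and
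$\{F(e)\mid F\in\cc^\sigma\}$ is dense in $\kk$.
\end{lemma}

\begin{proof}
The algebraic identities follow from the cocycle identity for $J$. Let $F\in\cc^\sigma$.
Since $p$ is open, $\nor{(L^\sigma_gF-F)(g')}$ is a continuous function of
$(g,p(g'))\in G\times X$. It vanishes for $g=e$, so it tends to $0$ uniformly on compact
subsets of $X$ as $g\to e$. This gives $F\in\dd_{E^\sigma}$. It also gives the continuity of
$L^\sigma$ on the dense subspace of functions with compact support modulo $H$.

For the last claim, let $v\in\kk$. In case (LC), take
$F(g)=\int_Hf(gh)\sigma(h)v\,d\mu_H(h)$ with $f\in C_c(G)$ concentrated near $e$. In case (L),
take $F(s(t)h)=f(t)\sigma(h)^{-1}v$, with $f\in C_c(\R^d)$ supported near $0$, and extend by
zero.
\end{proof}

\section{Weak G{\aa}rding theorem}

Assume (L). Recall from \cite{milnor} that $G$ is {\em regular} if every smooth curve
$\zeta:[0,1]\to\lie$ is the logarithmic derivative $\gamma^{-1}\gamma'$ of a smooth curve $\gamma$
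with $\gamma(0)=e$, and the map $\zeta\mapsto\evol(\zeta)=\gamma(1)$ is smooth. The curve $\gamma$ is
unique. We shall use only the following consequence of regularity.

\begin{definition}
The Lie group $G$ has {\em property} (P) if, for each neighbourhood $U$ of $e$, there are
$\alpha\in\,]0,1]$ and a continuous seminorm $q$ on $\lie$ such that, for all $n$, all
$\xi_1,\dots,\xi_n\in\uu$ and all choices of signs,
$$\sum_iq(\xi_i)^\alpha<1\quad\Longrightarrow\quad\xi_1^{\pm1}\cdots\xi_n^{\pm1}\in U .$$
\end{definition}

With $\alpha=1$ this is essentially the local $\mu$-convexity of Gl\"ockner and Hanusch, see
\cite{hanusch}. The concatenation of curves in the next proof is also taken from there.

\begin{lemma}\label{regular}
Every regular Lie group has property {\rm(P)}.
\end{lemma}

\begin{proof}
By continuity of $\evol$ at $0$, there are an integer $k\ge0$ and a continuous seminorm $q_0$
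such that $\evol(\zeta)\in U$ whenever $q_0(\zeta^{(j)}(r))\le1$ for all $j\le k$ and $r\in[0,1]$.

Fix a smooth function $\beta:[0,1]\to[0,1]$, equal to $0$ near $0$ and to $1$ near $1$. Let
$\Theta:\varphi(\uu)\times\lie\to\lie$ be the left Maurer--Cartan form in the chart. For
$\omega=\varphi(\xi)$, the curve $r\mapsto\varphi^{-1}(\beta(r)\omega)$ joins $e$ to $\xi$, and its
logarithmic derivative is
$$\zeta_\xi(r)=\beta'(r)\,\Theta(\beta(r)\omega,\omega).$$
The $r$-derivatives of $\beta'(r)\Theta(\beta(r)\omega,\omega')$ are continuous in
$(r,\omega,\omega')$ and linear in $\omega'$. By compactness of $[0,1]$ and homogeneity, there is a
continuous seminorm $q$ such that
$$q_0(\zeta_\xi^{(j)}(r))\le q(\xi)\qquad\text{if } q(\xi)\le1,\ j\le k .$$
The curve $-\zeta_\xi(1-r)$ satisfies the same bounds, and $\evol$ maps it to $\xi^{-1}$.

Let $\alpha=1/(k+1)$ and $\sum_iq(\xi_i)^\alpha<1$. Divide $[0,1]$ into consecutive intervals
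$[r_i,r_i+l_i]$ with $l_i>q(\xi_i)^\alpha$. On the $i$-th interval put
$\zeta(r)=l_i^{-1}\zeta_{\xi_i}((r-r_i)/l_i)$, using the reversed curve if the $i$-th sign is
negative. The pieces vanish near their endpoints, so $\zeta$ is smooth. For $j\le k$ one has
$q_0(\zeta^{(j)})\le l_i^{-k-1}q(\xi_i)\le1$ on the $i$-th interval. Hence
$\xi_1^{\pm1}\cdots\xi_n^{\pm1}=\evol(\zeta)\in U$.
\end{proof}

The next lemma turns strong continuity into a quantitative estimate, at the price of a
small change of the vector.

\begin{lemma}\label{minlos}
Let $G$ have property {\rm(P)}, let $\pi$ be a representation of $G$ in $\hh$, $u\in\hh$ and
$\eps>0$. There are $\alpha\in\,]0,1]$ and a continuous seminorm $q$ with the following
property. If $\nu$ is a finite Borel measure, carried by a compact metrisable subset of
$\uu$, and $\int q(\xi)^\alpha d\nu(\xi)\le1$, then there is $v\in\hh$ such that
$$\nor{v-u}^2+\int\nor{\pi(\xi)v-v}^2d\nu(\xi)\le\eps^2 .$$
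\end{lemma}

\begin{proof}
Choose $U$ such that $\nor{\pi(g)u-u}^2\le\eps^2/2$ for $g\in U$. Let $\alpha$ and $q_1$ be given
by (P), and put $q=cq_1$ with $c^\alpha=1+16\nor u^2/\eps^2$.

We may assume that the mass $|\nu|$ is not zero. The operator
$$\Lambda=\int\bigl(2I-\pi(\xi)-\pi(\xi)^{-1}\bigr)d\nu(\xi)$$
is bounded and $\scal{\Lambda v}{v}=\int\nor{\pi(\xi)v-v}^2d\nu(\xi)\ge0$. Consider the random
product $\gamma=\xi_1^{\pm1}\cdots\xi_k^{\pm1}$. Here $k$ is a Poisson variable of mean $2|\nu|$,
the $\xi_i$ have law $\nu/|\nu|$, the signs are symmetric, and all are independent. The
exponential series shows that $e^{-\Lambda}=\Ex\,\pi(\gamma)$. By (P) and Markov's inequality,
the probability that $\gamma\notin U$ is at most
$$\Ex\sum_{i\le k}q_1(\xi_i)^\alpha=2\int q_1^\alpha\,d\nu\le2c^{-\alpha}.$$
Therefore
$$2\scal{(I-e^{-\Lambda})u}{u}=\Ex\nor{\pi(\gamma)u-u}^2
\le\frac{\eps^2}2+8c^{-\alpha}\nor u^2\le\eps^2 .$$
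Let $v$ be the projection of $u$ on the spectral subspace of $\Lambda$ corresponding to
$[0,1]$. Then $\nor{v-u}^2+\scal{\Lambda v}v=\scal{\min(\Lambda,1)u}u$. The claim follows, since
$\min(r,1)\le2(1-e^{-r})$ for $r\ge0$.
\end{proof}

\begin{theorem}[Weak G{\aa}rding theorem]\label{garding}
Assume {\rm(LC)}, or assume {\rm(L)} and that $G$ has property {\rm(P)}. For every
representation $\pi$ of $G$ in $\hh$ and every system of covariance $E$ for $\pi$, the space
$\dd_E$ is dense in $\hh$.
\end{theorem}

\begin{proof}
The proof is in six steps. After multiplying $E$ by a constant, we may assume that
$\nor{E(X)}\le1$. We write $\nor v_B=\mu_v(B)^{1/2}$.

\step1 We settle case (LC).

Let $f\in C_c(G)$ have support in a compact set $S$, and put
$\pi(f)=\int f(g)\pi(g)\,d\mu_G(g)$. Let $B$ be a Borel subset of a compact set $Z$. The
Cauchy--Schwarz inequality and Eq.~\eqref{haar}, applied to $y\in S^{-1}Z$, give
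$$\nor{\pi(f)u}_B^2\le\nor f_2^2\int_X\mu_G\{g\in S\mid gy\in B\}\,d\mu_u(y)
\le C\nor f_2^2\nor u^2\lambda(B).$$
Since $\pi(g)\pi(f)u-\pi(f)u=\pi(f(g^{-1}\cdot)-f)u$, it follows that $\pi(f)u\in\dd_E$. These
vectors are dense. From now on we assume (L).

\step2 We state the local estimate.

For a transversal map $a$, a Borel set $B\subset O$ and $v\in\hh$, Lemma~\ref{slice} gives
\begin{equation}\label{basic}
\int_Q\nor{\pi(a(t))v}_B^2\,dt=\int_X\Leb\{t\in Q\mid a(t)y\in B\}\,d\mu_v(y)
\le C_0\lambda(B)\nor v^2 .
\end{equation}
Fix $u\in\hh$ and $\eps>0$. In Steps 3--5 we find a neighbourhood $V$ of $e$ such that, for
all $g\in V$ and all Borel sets $B\subset O$,
\begin{equation}\label{key}
\int_Q\nor{\pi(gs(t))u-\pi(s(t))u}_B^2\,dt\le16\,\eps^2C_0\lambda(B).
\end{equation}
By the Cauchy--Schwarz inequality, Eqs.~\eqref{basic} and~\eqref{key} imply that, for every
$u\in\hh$ and every bounded Borel function $\theta$ on $Q$,
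\begin{equation}\label{local}
u_\theta:=\int_Q\theta(t)\pi(s(t))u\,dt\quad\text{is $E$-continuous on }O .
\end{equation}

\step3 We introduce the iterated differences and choose $V$.

Let $\alpha$ and $q$ be given by Lemma~\ref{minlos} for $u$ and $\eps$. Put $\eta=\alpha/(2d+1)$,
fix an integer $m\ge2$ with $\alpha\eta(m-1)\ge d$, and take $\delta>0$ such that
\begin{equation}\label{delta}
3^d\delta^\alpha\Bigl(1+2^dm^2\sum_{n\ge0}(n+1)^22^{-\alpha n/2}\Bigr)\le1 .
\end{equation}
For $g\in G$, $w\in\R^d$ and $z=(z_1,\dots,z_m)\in(\R^d)^m$, define
$$\Psi_0(w)=s(w)^{-1}gs(w),\qquad
\Psi_j(w;z)=\Psi_{j-1}(w+z_j;z)^{-1}\Psi_{j-1}(w;z),\quad1\le j\le m,$$
where $\Psi_0(w;z)$ means $\Psi_0(w)$. With the convention $z_{m+1}=0$, let
$$\Pi_j(w;z)=\Psi_0(w+z_1)\Psi_1(w+z_2;z)\cdots\Psi_{j-1}(w+z_j;z),\qquad1\le j\le m+1 .$$
Since $\Psi_{j-1}(w;z)=\Psi_{j-1}(w+z_j;z)\Psi_j(w;z)$, we have
\begin{equation}\label{ends}
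\Pi_1(w;z)=\Psi_0(w+z_1),\qquad\Pi_{m+1}(w;z)=\Psi_0(w).
\end{equation}
The maps $\Psi_j$ and $\Pi_j$ are smooth in $(g,w,z)$, are identically $e$ when $g=e$, and
depend on $z$ only through $z_1,\dots,z_j$. By induction, $\Psi_j(w;z)=e$ as soon as one of
$z_1,\dots,z_j$ is zero.

We claim that there is a neighbourhood $V$ of $e$ such that, for all $g\in V$, $w\in3Q$ and
$z\in Q^m$:
\begin{itemize}
\item[(a)] $\Psi_j(w;z)\in\uu$ and $q(\Psi_j(w;z))\le\delta|z_1|\cdots|z_j|$, for $0\le j\le m$;
\item[(b)] the maps $t\mapsto s(t)\Pi_j(t+w;z)$ and $t\mapsto s(t)\Pi_j(w;z)$ are transversal,
for $1\le j\le m+1$.
\end{itemize}
Property (b) follows from Lemma~\ref{slice}. By compactness, $\Psi_j$ takes its values in $\uu$
for $g$ near $e$. The function $\varphi\circ\Psi_j$ vanishes when one of $z_1,\dots,z_j$ does.
So, applying the fundamental theorem of calculus in each of these variables,
$$\varphi(\Psi_j(w;z))=\int_{[0,1]^j}
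\partial_{z_1}\!\cdots\partial_{z_j}(\varphi\circ\Psi_j)(w;r_1z_1,\dots,r_jz_j)
[z_1,\dots,z_j]\,dr .$$
The finitely many partial derivatives occurring here are continuous in $(g,w,z)$ and vanish
for $g=e$. As $g\to e$, they tend to zero in the seminorm $q$, uniformly on $3Q\times Q^m$.
This proves (a).

\step4 We join $s(t)$ to $gs(t)$ by a random chain and estimate each link.

Fix $g\in V$ and a Borel set $B\subset O$. Consider independent random variables $t$ and
$z_{n,j}$, for $n\ge0$ and $1\le j\le m$, such that
\begin{itemize}
\item $t$ is uniform on $Q$;
\item $z_{n,1}$ is uniform on $2^{-n}Q$;
\item $z_{n,j}$ is uniform on $2^{-\eta n}Q$, for $2\le j\le m$.
\end{itemize}
Write $\mathbf z_n=(z_{n,1},\dots,z_{n,m})$, $z_{n,m+1}=0$ and $y_n=\sum_{k\ge n}z_{k,1}$. Then
$y_n\in2^{1-n}Q$, and the density of $y_n$ is at most $2^{nd}$. Put
$$b_n=s(t)\Psi_0(t+y_n),\qquad a_{n,j}=s(t)\Pi_j(t+y_{n+1};\mathbf z_n).$$
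By Eq.~\eqref{ends}, $a_{n,1}=b_n$ and $a_{n,m+1}=b_{n+1}$. For $1\le j\le m$,
$$a_{n,j+1}=a_{n,j}\Psi_j(w_{n,j};\mathbf z_n),\qquad
w_{n,j}:=t+y_{n+1}+z_{n,j+1}\in3Q .$$
For $v\in\hh$, define a pseudometric on $G$-valued random variables by
$$\Delta_v(a,b)=\bigl(\Ex\nor{\pi(a)v-\pi(b)v}_B^2\bigr)^{1/2}.$$
Let $\kappa_{n,j}=2^{\eta nd}$ for $j<m$, and $\kappa_{n,m}=2^{(n+1)d}$. Define finite measures on
$\uu$ by
$$\int f\,d\nu_*=\int_{3Q}f(\Psi_0(w))\,dw,\qquad
\int f\,d\nu_{n,j}=\kappa_{n,j}\,\Ex\int_{3Q}f(\Psi_j(w;\mathbf z_n))\,dw .$$
We claim that, for all $v\in\hh$,
\begin{align}
\Delta_v(s(t),b_0)^2&\le C_0\lambda(B)\int\nor{\pi(\xi)v-v}^2d\nu_*(\xi),\label{link0}\\
\Delta_v(a_{n,j},a_{n,j+1})^2&\le C_0\lambda(B)\int\nor{\pi(\xi)v-v}^2d\nu_{n,j}(\xi).
\label{link}
\end{align}
Indeed, the left-hand side of Eq.~\eqref{link} is
$$\Ex\nor{\pi(a_{n,j})\bigl(\pi(\Psi_j(w_{n,j};\mathbf z_n))v-v\bigr)}_B^2 .$$

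If $j<m$, integrate first with respect to $z_{n,j+1}$. Neither $a_{n,j}$ nor the function
$\Psi_j(\,\cdot\,;\mathbf z_n)$ depends on this variable. Given the other variables, $w_{n,j}$
has a density bounded by $\kappa_{n,j}$ and supported in $3Q$. So we get an upper bound by
replacing $w_{n,j}$ with a free variable $w$, integrated against $\kappa_{n,j}\,dw$ on $3Q$. The
vector $\pi(\Psi_j(w;\mathbf z_n))v-v$ no longer depends on $t$. We now integrate with respect to
$t$, using Eq.~\eqref{basic} for the transversal map
$t\mapsto s(t)\Pi_j(t+y_{n+1};\mathbf z_n)$. This gives Eq.~\eqref{link}.

If $j=m$, then $a_{n,m}=s(t)\Pi_m(w_{n,m};\mathbf z_n)$. Integrate first with respect to
$y_{n+1}$, which is independent of $(t,\mathbf z_n)$ and has density at most $\kappa_{n,m}$. Again
$w_{n,m}$ is replaced by a free variable $w$, and we use Eq.~\eqref{basic} for the map
$t\mapsto s(t)\Pi_m(w;\mathbf z_n)$.

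Eq.~\eqref{link0} is obtained in the same way, since $t+y_0\in3Q$, the density of $y_0$ is at
most $1$ and $s$ is transversal.

\step5 We prove Eq.~\eqref{key}.

Given $N\ge1$, let
$$\nu=\nu_*+\sum_{n<N}\sum_{j=1}^m m(n+1)^2\nu_{n,j}.$$
It is carried by a finite union of continuous images of cubes, which is compact and
metrisable. By (a), $\int q^\alpha d\nu_*\le3^d\delta^\alpha$. By (a) and the choice of $\eta$ and $m$,
\begin{align*}
\int q^\alpha d\nu_{n,j}&\le3^d\delta^\alpha\,2^{\eta nd}\,2^{-\alpha n}
\le3^d\delta^\alpha2^{-\alpha n/2}\qquad(j<m),\\
\int q^\alpha d\nu_{n,m}&\le3^d\delta^\alpha\,2^{(n+1)d}\,2^{-\alpha n}\,2^{-\alpha\eta n(m-1)}
\le3^d2^d\delta^\alpha2^{-\alpha n}.
\end{align*}
So $\int q^\alpha d\nu\le1$ by Eq.~\eqref{delta}. Let $v$ be the vector given by
Lemma~\ref{minlos} for this measure. The reciprocals of the weights in the definition of $\nu$
have sum at most $1+\sum_n(n+1)^{-2}<4$. Hence the triangle inequality, Eqs.~\eqref{link0}
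and~\eqref{link} and the Cauchy--Schwarz inequality give
$$\Delta_v(s(t),b_N)\le2\eps\,(C_0\lambda(B))^{1/2}.$$
For each value of $y_N$, the map $t\mapsto b_N$ is transversal, by (b) with $j=m+1$. Since
$\nor{u-v}\le\eps$, Eq.~\eqref{basic} gives
$$\Delta_{u-v}(s(t),b_N)\le2\eps\,(C_0\lambda(B))^{1/2}.$$
Adding the two bounds, $\Delta_u(s(t),b_N)\le4\eps(C_0\lambda(B))^{1/2}$. The vector $v$, which depends
on $g$ and $N$, does not appear in this inequality. As $N\to\infty$, $b_N$ tends to
$s(t)\Psi_0(t)=gs(t)$, and Eq.~\eqref{key} follows by dominated convergence.

\step6 We pass from $O$ to all compact sets.

Let $Z$ and $Z'$ be compact, with $Z\subset\operatorname{int}Z'$, and let $v$ be $E$-continuous on
$Z'$. Given $g_0\in G$ and $\eps>0$, we claim that there is a vector $v'$, $E$-continuous on
$Z\cup g_0O$, such that
$$\nor{v'-v}+|v'-v|_Z\le\eps .$$
Put $\xi_t=g_0s(t)g_0^{-1}$. Choose a bounded probability density $\theta$ on $Q$, with support so
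close to $0$ that $\xi_t^{-1}Z\subset Z'$ and $\nor{\pi(\xi_t)v-v}+|\pi(\xi_t)v-v|_Z\le\eps$ on it. Let
$$v'=\int_Q\theta(t)\pi(\xi_t)v\,dt=\pi(g_0)\bigl(\pi(g_0^{-1})v\bigr)_\theta .$$
The required inequality holds, and $v'$ is $E$-continuous on $g_0O$ by Eq.~\eqref{local}.
Moreover,
$$\pi(g)v'-v'=\int_Q\theta(t)\pi(\xi_t)\bigl(\pi(\xi_t^{-1}g\xi_t)v-v\bigr)dt,$$
and $\xi_t^{-1}g\xi_t\to e$ uniformly in $t\in Q$ as $g\to e$. By Eq.~\eqref{move}, $v'$ is also
$E$-continuous on $Z$. This proves the claim.

Now choose a compact neighbourhood $O_1\subset\operatorname{int}O$ of $o$, and $g_1,g_2,\ldots$ such
that the interiors of the sets $g_iO_1$ cover $X$. Let $Z_n=\bigcup_{i\le n}g_iO_1$. Starting from
any $v_0\in\hh$ and $Z_0=\emptyset$, the claim produces vectors $v_n$, each $E$-continuous on a
compact neighbourhood of $Z_n$, with
$$\nor{v_{n+1}-v_n}+|v_{n+1}-v_n|_{Z_n}\le2^{-n-1}\eps .$$
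Their limit $v$ satisfies $\nor{v-v_0}\le\eps$. Every compact set $Z$ lies in some $Z_n$, so
$|v-v_n|_Z\to0$. By Eq.~\eqref{move}, also $|\pi(g)(v-v_n)|_Z\to0$, uniformly for $g$ near $e$.
Therefore $v\in\dd_E$.
\end{proof}

\section{Generalised Imprimitivity theorem}

Two systems of covariance are {\em equivalent} if a unitary operator intertwines both the
representations and the POV measures. In case (LC), the following statement is the
theorem of \cite{cd}, together with Mackey's description of the intertwining operators.

\begin{theorem}[Generalised Mackey theorem]\label{main}
Assume {\rm(LC)}, or assume {\rm(L)} and that $G$ is regular or, more generally, has property
{\rm(P)}. Let $\pi$ be a representation of $G$ in $\hh$ and $E$ a localisation observable for
$\pi$. There are a representation $\sigma$ of $H$, acting in a Hilbert space $\kk$, and an isometry
$W:\hh\to\ff^\sigma$ such that, for all $g\in G$ and all Borel sets $Y$,
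\begin{align}
W\pi(g)&=L^\sigma_gW,\label{one}\\
E(Y)&=E(X)^{1/2}W^*E^\sigma(Y)WE(X)^{1/2},\label{two}\\
\ff^\sigma&=\overline{\operatorname{span}}\{E^\sigma(Y')Wu\mid Y'\text{ Borel},\ u\in\hh\}.
\label{three}
\end{align}
The equivalence class of $\sigma$ is determined by that of $E$. The observable $E$ is projective
if and only if $WE(X)^{1/2}$ is unitary.

Moreover, for any two representations $\sigma,\sigma'$ of $H$, the bounded operators intertwining
$(L^\sigma,E^\sigma)$ with $(L^{\sigma'},E^{\sigma'})$ are exactly the maps $F\mapsto S_0\circ F$, where $S_0$ is a
bounded operator intertwining $\sigma$ with $\sigma'$.
\end{theorem}

\begin{proof}
There are five steps. By Lemma~\ref{regular} and Theorem~\ref{garding}, $\dd_E$ is dense.

\step1 We show that, for $u\in\dd_E$, the measure $\mu_u$ has a continuous density.

By definition, $\mu_u=n_u^2\lambda$, with $n_u\ge0$ a locally bounded Borel function. For
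$u,v\in\dd_E$ and almost every $x$, the numbers $n_{cu+c'v}(x)^2$, with $c,c'$ complex rational,
are the values of a positive Hermitian form. Hence $|n_u-n_v|\le n_{u-v}\le|u-v|_Z$ almost
everywhere on each compact set $Z$. By covariance,
\begin{equation}\label{dens}
n_{\pi(g^{-1})u}(x)=J(g,x)^{1/2}n_u(gx)
\end{equation}
almost everywhere. Since $J(g,\cdot)\to1$ uniformly on compact sets as $g\to e$, it follows that
\begin{equation}\label{unif}
\lim_{g\to e}\ \operatorname*{ess\,sup}_{x\in O_0}|n_u(gx)-n_u(x)|=0 .
\end{equation}
Let $\rho$ be as in Lemma~\ref{average}, and put $f_\rho(x)=\int n_u(\xi x)\,d\rho(\xi)$ for $x\in O_0$.
The points $\xi x$ lie in a compact set, on which $n_u$ is an $L^1(\lambda)$ limit of continuous
functions. By the bound in Lemma~\ref{average}, $f_\rho$ is a uniform limit of continuous
functions, so it is continuous. By Eq.~\eqref{unif} and Fubini's theorem, $f_\rho\to n_u$ in
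$L^\infty(O_0,\lambda)$ as $V$ shrinks. Since $\lambda$ has full support, $n_u$ has a unique continuous
version on $O_0$. Applying this to $\pi(g^{-1})u$, the same holds on every $gO_0$, hence on $X$.

From now on $n_u$ is the continuous version. Then Eq.~\eqref{dens} holds everywhere and, by
polarisation, $u\mapsto n_u(x)^2$ is a positive Hermitian form on $\dd_E$ for every $x$.

\step2 We construct $\sigma$.

Let $\kk$ be the Hausdorff completion of $\dd_E$ for the form $n_u(o)^2$, and let $A:\dd_E\to\kk$ be
the canonical map. If $Z$ is a compact neighbourhood of $o$, then $\nor{Au}\le|u|_Z$. Since $\dd_E$
is invariant, $g\mapsto A\pi(g^{-1})u$ is therefore continuous on $G$ for all $u\in\dd_E$. By
Eq.~\eqref{dens},
\begin{equation}\label{norm}
\nor{A\pi(g^{-1})u}=J(g,o)^{1/2}n_u(p(g)).
\end{equation}
The function $h\mapsto J(h,o)$ is a continuous homomorphism on $H$. So the formula
$$\sigma(h)Au=J(h,o)^{1/2}A\pi(h)u$$
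defines a continuous unitary representation of $H$ in $\kk$.

\step3 We construct $W$.

For $u\in\dd_E$, let
$$(Tu)(g)=J(g,o)^{-1/2}A\pi(g^{-1})u .$$
This function is continuous. The cocycle identity gives $(Tu)(gh)=\sigma(h)^{-1}(Tu)(g)$ and
$T\pi(g)u=L^\sigma_gTu$. By Eq.~\eqref{norm}, $\nor{(Tu)(g)}=n_u(p(g))$. So $Tu\in\cc^\sigma$ and
$\scal{E^\sigma(Y)Tu}{Tu}=\mu_u(Y)$. By density, $T$ extends to a bounded intertwining operator on
$\hh$, with
$$T^*E^\sigma(Y)T=E(Y).$$
In particular $T^*T=E(X)$, which is injective and commutes with $\pi$. In the polar decomposition
$T=WE(X)^{1/2}$, the operator $W$ is thus an isometry satisfying Eqs.~\eqref{one} and~\eqref{two}.

For every $g$, the vectors $(Tu)(g)$, $u\in\dd_E$, are dense in $\kk$. Let $F\in\cc^\sigma$ have compact
support modulo $H$. A partition of unity on $X$ shows that $F$ is a uniform limit of finite sums
$\sum_i(f_i\circ p)\,Tu_i$, with the $f_i\in C_c(X)$ supported in a fixed compact set. These sums
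belong to the right-hand side of Eq.~\eqref{three}, which proves that equation.

\step4 We determine the intertwining operators.

Let $\sigma$ be any representation of $H$, acting in $\kk$. We first prove that
\begin{equation}\label{domain}
\dd_{E^\sigma}=\cc^\sigma .
\end{equation}
Apply the previous steps to $E^\sigma$, and mark the resulting objects with a tilde. For
$F\in\cc^\sigma$ one has $\|\tilde AF\|=\nor{F(e)}$. By Lemma~\ref{induced}, $F(e)\mapsto\tilde AF$ extends
to an isometry $\iota:\kk\to\tilde\kk$. From the definition of $\tilde T$ we get $\tilde TF=\iota\circ F$.
Evaluating this on $H$ shows that $\iota$ intertwines $\sigma$ with $\tilde\sigma$.

Let $u\in\dd_{E^\sigma}$. The distance of $(\tilde Tu)(g)$ from $\iota\kk$ is a continuous function of
$p(g)$. Its $L^2$ norm is zero, since $u$ is a limit of elements of $\cc^\sigma$. Hence
$\tilde Tu=\iota\circ F=\tilde TF$ for some $F\in\cc^\sigma$. Since $\tilde T$ is an isometry, $u=F$. This
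proves Eq.~\eqref{domain}.

Now let $S$ intertwine $(L^\sigma,E^\sigma)$ with $(L^{\sigma'},E^{\sigma'})$. Then $\mu_{Su}\le\nor S^2\mu_u$ for
all $u$. By Eq.~\eqref{domain}, $S$ maps $\cc^\sigma$ into $\cc^{\sigma'}$ and, by continuity,
$\nor{(SF)(e)}\le\nor S\nor{F(e)}$. So $S_0F(e)=(SF)(e)$ defines an operator of norm at most
$\nor S$. Replacing $F$ by $L^\sigma_{g^{-1}}F$ gives $SF=S_0\circ F$, and evaluating on $H$ shows that $S_0$
intertwines $\sigma$ with $\sigma'$. The converse is immediate. If $S$ is unitary, so is $S_0$, as one
sees by applying the above to $S^{-1}$.

\step5 We prove uniqueness and treat the projective case.

Suppose that $(\sigma',W')$ also satisfies Eqs.~\eqref{one}--\eqref{three}, and let
$T'=W'E(X)^{1/2}$. The correspondence $E^\sigma(Y)Tu\mapsto E^{\sigma'}(Y)T'u$ preserves scalar products,
because
$$\scal{E^\sigma(Y)Tu}{E^\sigma(Y')Tu'}=\scal{E(Y\cap Y')u}{u'},$$
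and likewise for $\sigma'$. The range of $E(X)^{1/2}$ is dense, so by Eq.~\eqref{three} the
correspondence extends to a unitary operator. This operator intertwines the two induced systems.
By Step 4, $\sigma$ and $\sigma'$ are equivalent. If $E'$ is equivalent to $E$, composing $W$ with the
equivalence shows that the same $\sigma$ serves for $E'$.

If $T$ is unitary, then $E=T^*E^\sigma T$ is projective. Conversely, if $E$ is projective, then
$E(X)=I$ and
$$\nor{W^*E^\sigma(Y)Wu}^2=\nor{E(Y)u}^2=\scal{E(Y)u}u=\nor{E^\sigma(Y)Wu}^2 .$$
So $E^\sigma(Y)Wu$ lies in the range of $W$, and $W$ is onto by Eq.~\eqref{three}.
\end{proof}

A few remarks are in order. Property (P) enters the proof only through the density of $\dd_E$.
Together with Lemma~\ref{induced}, this gives a criterion valid for every Lie group satisfying
(L): a projective observable is induced if and only if its G{\aa}rding domain is dense.

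The notion of square-integrability of \cite{cd} also carries over. There, $\pi$ is
square-integrable modulo $(H,\sigma)$ when it is equivalent to a sub-representation of $L^\sigma$.

\begin{corollary}
Under the hypotheses of Theorem~\ref{main}, $\pi$ admits a normalised localisation observable if
and only if it is square-integrable modulo $(H,\sigma)$ for some $\sigma$. Moreover, every bounded
operator $S$ intertwining $\pi$ with $L^\sigma$ is a wavelet transform. That is, there are a dense
invariant subspace $\dd\subset\hh$ and a linear map $A:\dd\to\kk$ such that, for $u\in\dd$, $Su$ is the
continuous function
$$(Su)(g)=J(g,o)^{-1/2}A\pi(g^{-1})u .$$
\end{corollary}

\begin{proof}
Given $S$, the map $E(Y)=S^*E^\sigma(Y)S$ is a system of covariance, which is normalised if $S$ is an
isometry. With Theorem~\ref{main}, this proves the first claim. The space $\dd=\dd_E$ is dense by
Theorem~\ref{garding}, and $S\dd\subset\dd_{E^\sigma}=\cc^\sigma$ by Eq.~\eqref{domain}. It is now enough to
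put $Au=(Su)(e)$.
\end{proof}

In case (L), countably many translates of $s$ give a section $\varsigma:X\to G$ of $p$ which is smooth
on each set of a countable Borel partition of $X$. Theorem~\ref{main} then implies that cocycles
defined almost everywhere have strict versions.

\begin{corollary}\label{cocycle}
Assume {\rm(L)}, with $G$ regular, and let $\kk$ be a separable Hilbert space. For each $g\in G$, let
$c(g,\cdot)$ be a Borel map from $X$ to the unitary group of $\kk$. Suppose that:
\begin{itemize}
\item for all $g,g'$, one has $c(gg',x)=c(g,g'x)c(g',x)$ for almost every $x$;
\item for all $v\in\kk$, $c(g,\cdot)v\to v$ in measure on compact sets as $g\to e$.
\end{itemize}
Then there are a representation $\sigma$ of $H$ in $\kk$ and a Borel map $b$, from $X$ to the unitary
group of $\kk$, such that, for every $g$ and almost every $x$,
$$c(g,x)=b(gx)\,\sigma\bigl(\varsigma(gx)^{-1}g\,\varsigma(x)\bigr)\,b(x)^{-1}.$$
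\end{corollary}

\begin{proof}
The formula $(\pi(g)f)(gx)=J(g,x)^{-1/2}c(g,x)f(x)$ defines a representation in $L^2(X,\lambda;\kk)$.
Multiplication by characteristic functions is a projective observable for it. By
Theorem~\ref{main}, this system is equivalent to $(L^\sigma,E^\sigma)$ for some $\sigma$, acting in a space
$\kk'$. The map $F\mapsto F\circ\varsigma$ identifies $\ff^\sigma$ with $L^2(X,\lambda;\kk')$; it is onto because of
the functions constructed in Lemma~\ref{induced}. In particular, $\kk'$ is separable. Under this
identification, $L^\sigma$ is given by the cocycle $\sigma(\varsigma(gx)^{-1}g\,\varsigma(x))$. The equivalence
commutes with multiplication by scalar functions, so it is decomposable into unitary operators
$b(x):\kk'\to\kk$. Identifying $\kk'$ with $\kk$ gives the claim.
\end{proof}

\begin{example}
Banach--Lie groups are regular, and so is the group $\Diff_c(M)$ of compactly supported
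diffeomorphisms of a second countable finite-dimensional manifold $M$, see \cite{milnor} and
\cite{glockner}. Let $M$ be connected, of dimension at least two, and let $X$ be the space of
configurations of $N$ points of $M$. Then (L) holds for $G=\Diff_c(M)$. Hence every continuous
representation of $\Diff_c(M)$ with a covariant projection valued measure on $X$ is induced from the
stabiliser of a configuration. These systems are the $N$-particle representations of the current
group considered in \cite{gms}. Here they are classified, for arbitrary multiplicity, by the
continuous representations of the stabiliser.
\end{example}

We finally show that neither the Lie structure nor the finite dimension of $X$ can be dropped. In
both parts of the next theorem, $X$ is a compact abelian group on which $G$ acts by translations. So
$(L^\sigma,E^\sigma)$ is defined as in Sec.~2, with $\lambda$ the Haar measure and $J=1$. We write
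$\T=\R/2\pi\mathbb Z$.

\begin{theorem}\label{false}
In each of the following cases, there is a projective localisation observable on $X=G/H$ which is
not equivalent to $(L^\sigma,E^\sigma)$ for any representation $\sigma$ of $H$:
\begin{enumerate}
\item $G$ is a suitable Polish group, which is a Hilbert manifold, and $X=\T$;
\item $G$ is a suitable regular Lie group, modelled on a separable Fr\'echet space, and $X=\T^{\N}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\chi:R\to X$ be a continuous open homomorphism of an abelian topological group onto $X$. For
$t\in R$, put $(\tau_ta)(x)=a(x-\chi(t))$. Let $\al$ be a Fr\'echet space, continuously embedded in
$L^2(X,\R)$, on which $\tau$ is a continuous action. Consider $G=\al\rtimes R$, with product
$$(a,t)(a',t')=(a+\tau_ta',t+t'),$$
and $H=\al\rtimes\ker\chi$. Then $G/H=X$. The formula
$$(\pi(a,t)f)(x)=e^{ia(x)}f(x-\chi(t))$$
defines a representation of $G$ in $L^2(X)$. It is continuous, because convergence in $\al$ implies
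convergence in measure. On $\al$ it is the multiplication representation used in \cite{bn}.
Multiplication by characteristic functions is a projective observable $E$ for $\pi$.

Suppose that $(\pi,E)$ is equivalent to $(L^\sigma,E^\sigma)$. Since $\cc^\sigma$ is non-zero and invariant,
there is $F\in\cc^\sigma$ with $F(e)\ne0$. For $a\in\al$, the measures $\scal{E^\sigma(\cdot)L^\sigma_aF}F$ and
$\mu_F$ have continuous densities, and the first measure is $e^{ia}\mu_F$. So, near $0\in X$, the function
$e^{ia}$ agrees almost everywhere with a continuous one. It is therefore enough to find $a\in\al$
which takes each of the values $0$ and $1$ on a set of positive measure in every neighbourhood of $0$.

For (1), take $R=\T$, $\chi$ the identity, $\al=L^2(\T,\R)$ and $a$ the characteristic function of
$[0,1]$.

For (2), take $R=\ell^2(\N,\R)$ and $\chi(t)=(2^nt_n\bmod2\pi)_{n\ge1}$. This map is continuous. It is
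onto and open, since every point of $\T^\N$ has a preimage with $|t_n|\le2^{-n}\pi$ for all $n$. The
characters of $X$ are indexed by the finitely supported integer sequences $l=(l_n)$. Put
$\omega_l=(2^nl_n)_n\in\ell^2$. Let $\al$ be the separable Fr\'echet space of real functions for which all
the norms
$$\nor a_k^2=\sum_l\bigl(1+\nor{\omega_l}^2\bigr)^k|\hat a(l)|^2,\qquad k\ge0,$$
are finite. The operator $\tau_t$ multiplies $\hat a(l)$ by $e^{-i\scal{\omega_l}t}$. It preserves every
norm, and the action is continuous. Its derivative at $(t,a)$ in the direction $(t',a')$ is
$\tau_t(D_{t'}a+a')$, where $D_{t'}$ multiplies $\hat a(l)$ by $-i\scal{\omega_l}{t'}$. Since
$\nor{D_{t'}a}_k\le\nor{t'}\nor a_{k+1}$, the action is smooth by induction; compare with the general
result in \cite[Sec.~4]{neeb}. So $G$ is a Lie group. It is regular, with
$$\evol(\zeta_1,\zeta_2)=\Bigl(\int_0^1\tau_{t(r)}\zeta_1(r)\,dr,\ t(1)\Bigr),\qquad t(r)=\int_0^r\zeta_2 .$$

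Let $\beta:\R\to[0,1]$ be smooth, supported in $[-1,1]$ and equal to $1$ near $0$. Represent the
coordinates of $x$ in $]-\pi,\pi]$ and, for $k\ge1$ and $0<\eps_k<2^{-k-2}$, put
$$a_k(x)=\beta\Bigl(\frac{x_1-2^{-k}}{\eps_k}\Bigr)\prod_{n=2}^{2k+1}\beta\Bigl(\frac{x_n}{\eps_k}\Bigr).$$
On functions of the first $2k+1$ coordinates, $\nor\cdot_k$ is equivalent to the Sobolev norm of
$H^k(\T^{2k+1})$. Hence $\nor{a_k}_k\le C_k\eps_k^{1/2}$, and we can choose $\eps_k$ such that
$\nor{a_k}_k\le2^{-k}$. Then $a=\sum_ka_k$ belongs to $\al$. The supports of the $a_k$ are disjoint. So
$a=1$ near each of the points $(2^{-k},0,0,\dots)$, which tend to $0$, while $a=0$ where $x_1<0$. This
is the required function.
\end{proof}

The conclusion is the same if the induced representation is defined on $L^2(X;\kk)$ by means of a
Borel section. In that realisation $a\in\al$ acts at the point $\chi(t)$ by $\sigma(\tau_{-t}a)$, which is a
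strongly continuous function on $X$, and one takes $F$ constant in the above argument.

Two cases are not decided by Theorems~\ref{main} and~\ref{false}. Han and Saluta, \cite{hs}, have
recently constructed non-regular Lie groups with complete model spaces, and we do not know whether
Theorem~\ref{main} holds for Lie groups without property (P). Nor do we know whether a counterexample
with $X$ of infinite dimension exists among separable Banach--Lie groups.

\end{document}
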